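\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sym}{\mathcal{H}_d}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}(\mathcal{L})}
\newcommand{\LL}{\mathrm{L}^2(\mu)}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}


\begin{document}

\title{Matrix Poincar\'e inequalities and concentration: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aoun, Banna and Youssef that a matrix Poincar\'e inequality implies exponential matrix concentration. The derivative of the matrix Laplace transform is a covariance, and we bound it by the Cauchy--Schwarz inequality. This single step replaces both the iteration of the original proof and the symmetrization later introduced by Huang and Tropp. It also improves the constant in the tail bound and controls the Laplace transform on the optimal interval.
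\end{abstract}

\maketitle

\section{Introduction and main result}

A Poincar\'e inequality bounds the variance of a function by its local variations. Since the work of Gromov and Milman \cite{GM}, it has been known to give much more, namely exponential tails for Lipschitz functions. The usual proof, due to Aida and Stroock \cite{AS}, compares the Laplace transform at $\delta$ with its value at $\delta/2$ and iterates. Bobkov and Ledoux \cite[Section~4]{BL} gave another argument, which reaches the optimal exponent. An account of the scalar theory can be found in \cite{Ledoux}.

For random matrices, tail bounds are obtained from the trace of the Laplace transform \cite{AW,Tropp}. Aoun, Banna and Youssef \cite{ABY} showed that this quantity can be controlled by a Poincar\'e inequality; see also the independent work of Kathuria \cite{Kathuria}. Huang and Tropp \cite{HT} then found a shorter route, with different constants, and theirs is the simplest proof we know of in the literature. More recently, moment inequalities of the same kind were proved for quantum Markov semigroups by Junge and Wang \cite{JW}, who carry out the symmetrization of \cite{HT} in an amalgamated free product, and by Gao, Junge, Xu and Zhang \cite{GJXZ}, who go through Beckner inequalities.

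The purpose of this note is to prove the main theorem of \cite{ABY}, constants included, by a more elementary argument.

\subsection*{\bf From matrix Poincar\'e to matrix concentration}
We write $\sym$ for the $d\times d$ Hermitian matrices, $\preceq$ for the positive semi-definite order and $\Vert\cdot\Vert$ for the operator norm. Let $\mu$ be a probability measure on a Polish space $\Omega$. Let $\gen$ be a Markov generator, reversible with respect to $\mu$, with domain $\DD\subseteq\LL$, and let $\alg\subseteq\DD$ be an algebra. As in \cite{ABY}, the generator acts on matrix valued functions entry by entry, and such a function is said to belong to $\DD$, or to $\alg$, when its entries do. For $f:\Omega\to\sym$, the variance, the Dirichlet form and, when $f\in\alg$, the carr\'e du champ are
\begin{gather*}
\Var_\mu(f)=\E_\mu[f^2]-(\E_\mu f)^2,\qquad \Dir(f)=-\E_\mu[f\gen f],\\
\Gamma(f)=\tfrac12\big(\gen(f^2)-f\,\gen f-(\gen f)f\big).
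\end{gather*}
The \emph{matrix Poincar\'e inequality} with constant $\alpha$ is the statement that
\begin{equation}\label{eq: poincare}
\Var_\mu(h)\preceq\alpha\,\Dir(h)\qquad\text{for all $h:\Omega\to\sym$ in $\DD$}.
\end{equation}
It is in fact equivalent to its scalar version \cite{GKS,HT}, though we will not need this.

\begin{theorem}\label{th: main}
Assume \eqref{eq: poincare}. Let $f:\Omega\to\sym$ belong to $\alg$ and set $v_f=\big\Vert\Vert\Gamma(f)\Vert\big\Vert_{L_\infty}$. Then for all $t\geq0$,
$$
\mu\Big(\lambda_{\max}(f-\E_\mu f)\geq t\Big)\leq d\exp\bigg(-\frac{t^2}{2\alpha v_f+t\sqrt{\alpha v_f}}\bigg).
$$
\end{theorem}

This contains \cite[Theorem~1.1]{ABY}, which has the same hypotheses and the larger denominator $2\alpha v_f+t\sqrt{2\alpha v_f}$.

Let us describe the proof and compare it with the earlier ones. Suppose that $\E_\mu f=0$ and $\alpha v_f=1$, and consider
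$$
z(s)=\E_\mu\Tr e^{2sf},\qquad m(s)=\Tr\big[(\E_\mu e^{sf})^2\big].
$$
The Poincar\'e inequality for $e^{sf}$, together with a chain rule, gives $z-m\leq s^2z$. The difficulty is to bound $m$. In \cite{ABY} this is done by iterating over the powers $\Tr[(\E_\mu e^{sf/2^j})^{2^{j+1}}]$. One then has to estimate $\Tr[\Dir(e^g)^p]$ for large $p$, which takes the Hiai--Kosaki representation of the logarithmic mean and the operator inequalities of Choi and of Hansen and Pedersen. In \cite{HT} the term $m$ is made to vanish by working with the hyperbolic sine of $f(x)-f(y)$ on $\Omega\times\Omega$. For this, the Poincar\'e inequality and the chain rule are transferred to the product space, and the result is brought back to $f-\E_\mu f$. The outcome, the bound $6d\,e^{-t}$ for the tail of $\Vert f\Vert$, is stronger than that of \cite{ABY} for large $t$ and weaker for small $t$.

Here we simply differentiate $m$. Since $f$ is centered, the derivative of $\E_\mu e^{sf}$ is the covariance of $f$ and $e^{sf}$, and \eqref{eq: poincare} controls the variance of both. The Cauchy--Schwarz inequality then gives $m'\leq 2sz$. It follows that $(1-s^2)m$ is nonincreasing, and so $z\leq d/(1-s^2)^2$. No iteration, product space, or convexity property of matrix functions is involved. We will run this argument with $(I+sf/n)^n$ in place of $e^{sf}$. These polynomials stay in $\alg$, so the exponential integrability of $f$ does not have to be known beforehand.

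Two ingredients are borrowed. The chain rule of Section~\ref{sec: trace} is a special case of the one of Huang and Tropp \cite{HT}, and we include its proof. The general plan of deriving a differential inequality for a Laplace transform goes back to Herbst (see \cite{Ledoux}), and was applied to the trace of the matrix Laplace transform in \cite{MJCFT}. The step that we have not found in earlier work is the covariance bound \eqref{eq: derivative} for the derivative of $m$.

Section~\ref{sec: generator} records three identities for the carr\'e du champ, Section~\ref{sec: trace} contains the chain rule, and Theorem~\ref{th: main} is proved in Section~\ref{sec: concentration}.

\section{Matrix generator and carr\'e du champ}\label{sec: generator}

Let $(X_t)_{t\geq0}$ be the Markov process generated by $\gen$, started from $X_0\sim\mu$, and let $P_th(x)=\E[h(X_t)\mid X_0=x]$. For $h\in\DD$, the quotient $D_th:=(P_th-h)/t$ converges to $\gen h$ in $\LL$ as $t\to0$. By reversibility, $\gen$ is symmetric and the pair $(X_0,X_t)$ is exchangeable.

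Since $\gen1=0$, we may assume that $\alg$ contains the constants. Every polynomial in the entries of a function of $\alg$ then belongs to $\alg$, hence to $\LL$. In particular, all the moments that appear below are finite. The following facts are standard (compare \cite[Section~2]{ABY}).

\begin{proposition}\label{prop: gamma}
Let $g,w:\Omega\to\sym$ belong to $\alg$. Then
\begin{enumerate}
\item $\Gamma(C+ag)=a^2\,\Gamma(g)$ for all $C\in\sym$ and $a\in\R$;
\item $\Dir(g)=\E_\mu\Gamma(g)$;
\item $\displaystyle\lim_{t\to0}\frac1{2t}\,\E\Tr\Big[\big(g(X_t)-g(X_0)\big)^2w(X_0)\Big]=\E_\mu\Tr[\Gamma(g)w]$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), expand the definition of $\Gamma$, using that $\gen$ vanishes on constant matrices and commutes with left and right multiplication by them. For (2), the symmetry of $\gen$ gives $\E_\mu\gen(g^2)=0$ and $\E_\mu[(\gen g)g]=\E_\mu[g\gen g]$. For (3), expanding the square shows that
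$$
\frac1t\,\E\Big[\big(g(X_t)-g(X_0)\big)^2\,\Big|\,X_0\Big]=\big(D_t(g^2)-g\,D_tg-(D_tg)g\big)(X_0).
$$
The quantity under the limit is therefore $\frac12\E_\mu\Tr[D_t(g^2)w-(D_tg)(wg+gw)]$. As $w$ and $wg+gw$ are in $\LL$, we may replace $D_t$ by $\gen$ in the limit.
\end{proof}

\section{A matrix trace inequality}\label{sec: trace}

In this section we prove the chain rule of \cite{HT} in the only case we need, that of integer powers.

\begin{theorem}\label{th: chain}
For every $g:\Omega\to\sym$ in $\alg$ and every integer $k\geq1$,
$$
\Tr\Dir(g^k)\leq k^2\,v_g\,\E_\mu\Tr g^{2k-2}.
$$
\end{theorem}

It follows from a deterministic inequality, which reduces to the scalar case as in the usual proof of Klein's inequality (see \cite{Carlen}).

\begin{lemma}\label{lem: powers}
For all $A,B\in\sym$ and every integer $k\geq1$,
$$
\Tr\big[(A^k-B^k)^2\big]\leq\frac{k^2}2\Tr\big[(A-B)^2(A^{2k-2}+B^{2k-2})\big].
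$$
\end{lemma}

\begin{proof}
For $a,b\in\R$, the Cauchy--Schwarz inequality and the convexity of $x\mapsto x^{2k-2}$ give
$$
(a^k-b^k)^2=\Big(\int_b^a kx^{k-1}\,dx\Big)^2\leq\frac{k^2}2(a-b)^2(a^{2k-2}+b^{2k-2}).
$$
Take spectral decompositions $A=\sum_ia_iu_iu_i^*$ and $B=\sum_jb_jw_jw_j^*$. Apply the last inequality to $(a_i,b_j)$, multiply by $|u_i^*w_j|^2$ and sum over $i,j$. This gives the lemma, because both of its sides expand, by cyclicity of the trace, into terms of the form $\Tr[A^pB^q]=\sum_{i,j}a_i^pb_j^q\,|u_i^*w_j|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th: chain}]
The pair $(A,B)=(g(X_0),g(X_t))$ is exchangeable, so Lemma~\ref{lem: powers} yields
$$
\E\Tr\big[(A^k-B^k)^2\big]\leq k^2\,\E\Tr\big[(A-B)^2A^{2k-2}\big].
$$
Divide by $2t$ and let $t\to0$. By Proposition~\ref{prop: gamma}, we obtain $\Tr\Dir(g^k)\leq k^2\,\E_\mu\Tr[\Gamma(g)g^{2k-2}]$. We conclude using $\Gamma(g)\preceq v_gI$ and $g^{2k-2}\succeq0$.
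\end{proof}

\section{From the Poincar\'e inequality to concentration}\label{sec: concentration}

Theorem~\ref{th: main} is void if $v_f=\infty$. If $\alpha v_f=0$, then $f$ is almost surely constant by \eqref{eq: poincare}. In all other cases, Proposition~\ref{prop: gamma} allows us to replace $f$ by $(f-\E_\mu f)/\sqrt{\alpha v_f}$ and $t$ by $t/\sqrt{\alpha v_f}$, so we may assume that
\begin{equation}\label{eq: normalization}
\E_\mu f=0\qquad\text{and}\qquad\alpha v_f=1.
\end{equation}
We will prove the following bound on the Laplace transform.

\begin{theorem}\label{th: laplace}
Assume \eqref{eq: poincare}, and let $f:\Omega\to\sym$ in $\alg$ satisfy \eqref{eq: normalization}. Then for all $0\leq s<1$,
$$
\E_\mu\Tr e^{2sf}\leq\frac d{(1-s^2)^2}.
$$
\end{theorem}

Let us first see how it gives the tail bound.

\begin{proof}[Proof of Theorem~\ref{th: main}]
As in \cite{AW}, we combine Markov's inequality with $e^{2s\lambda_{\max}(f)}\leq\Tr e^{2sf}$. Since $-\log(1-s^2)\leq s^2/(1-s^2)\leq s^2/(1-s)$, Theorem~\ref{th: laplace} gives
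$$
\mu\big(\lambda_{\max}(f)\geq t\big)\leq d\exp\Big(-2st+\frac{2s^2}{1-s}\Big).
$$
For $s=t/(2+t)$, the exponent equals $-t^2/(2+t)$.
\end{proof}

It remains to prove Theorem~\ref{th: laplace}. We put the chain rule in the form in which it will be used.

\begin{lemma}\label{lem: variance}
Assume \eqref{eq: poincare}, and let $g:\Omega\to\sym$ in $\alg$ satisfy $\E_\mu g=I$. Then for all integers $1\leq k\leq n$,
$$
\Tr\Var_\mu(g^k)\leq\alpha n^2v_g\,\E_\mu\Tr g^{2n}.
$$
\end{lemma}

\begin{proof}
By \eqref{eq: poincare} and Theorem~\ref{th: chain}, the left side is at most $\alpha k^2v_g\,\E_\mu\Tr g^{2k-2}$. The even moments $\E_\mu\Tr g^{2j}$ are nondecreasing in $j\geq0$, because $x^{2j+2}-x^{2j}\geq x^2-1\geq2(x-1)$ for all real $x$, and $\E_\mu\Tr(g-I)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th: laplace}]
Fix an integer $n\geq2$. For $0\leq s<1$, set
$$
g=I+\frac sn f,\qquad M=\E_\mu g^n,\qquad m=\Tr M^2,\qquad z=\E_\mu\Tr g^{2n}.
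$$
All of these are polynomials in $s$, and $m(0)=d$. We have $z-m=\Tr\Var_\mu(g^n)\geq0$ and $\alpha n^2v_g=s^2$. Lemma~\ref{lem: variance}, with $k=n$ and with $k=n-1$, therefore gives
\begin{equation}\label{eq: two variances}
(1-s^2)z\leq m\leq z\qquad\text{and}\qquad\Tr\Var_\mu(g^{n-1})\leq s^2z.
\end{equation}
Applied to $f$ itself, the Poincar\'e inequality gives $\E_\mu[f^2]\preceq\alpha\,\E_\mu\Gamma(f)\preceq I$, and hence
\begin{equation}\label{eq: f variance}
\E_\mu\Tr[Mf^2M]\leq m.
\end{equation}

We now differentiate in $s$. Since $f$ commutes with $g$ and is centered,
$$
M'=\E_\mu[fg^{n-1}]=\E_\mu\big[f\,(g^{n-1}-\E_\mu g^{n-1})\big].
$$
By the Cauchy--Schwarz inequality for the inner product $\E_\mu\Tr[UV^*]$, followed by \eqref{eq: f variance} and \eqref{eq: two variances},
\begin{equation}\label{eq: derivative}
\begin{aligned}
m'&=2\,\E_\mu\Tr\big[Mf\,(g^{n-1}-\E_\mu g^{n-1})\big]\\
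&\leq2\big(\E_\mu\Tr[Mf^2M]\big)^{1/2}\big(\Tr\Var_\mu(g^{n-1})\big)^{1/2}\leq2s\sqrt{mz}\leq2sz.
\end{aligned}
\end{equation}
Using \eqref{eq: two variances} once more, we find
$$
\big((1-s^2)m\big)'\leq2s\big((1-s^2)z-m\big)\leq0,
$$
so that $(1-s^2)^2z\leq(1-s^2)m\leq m(0)=d$. In other words,
$$
\E_\mu\Tr\Big[\Big(I+\frac sn f\Big)^{2n}\Big]\leq\frac d{(1-s^2)^2}.
$$
The integrand is nonnegative and tends to $\Tr e^{2sf}$ as $n\to\infty$, so the theorem follows from Fatou's lemma.
\end{proof}

\begin{remark}
Without the normalization, Theorem~\ref{th: laplace} reads
$$
\E_\mu\Tr e^{\delta(f-\E_\mu f)}\leq\frac d{(1-\alpha v_f\delta^2/4)^2},\qquad0\leq\delta<\frac2{\sqrt{\alpha v_f}}.
$$
Since $(1-x/4)^2\geq1-x/2$, this implies \cite[Theorem~4.1]{ABY}, which is restricted to $\delta<\sqrt{2/(\alpha v_f)}$. Applied to $f$ and $-f$ with $\delta=1/\sqrt{\alpha v_f}$, it also gives the tail bound of \cite[Theorem~2.7]{HT} with $32/9$ in place of $6$.

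The range of $\delta$ cannot be enlarged, even for $d=1$. Indeed, the measure $\frac12e^{-|x|}dx$ on $\R$ satisfies the Poincar\'e inequality with $\Gamma(h)=(h')^2$ and $\alpha=4$ (see \cite{BL}). For $f(x)=x$ we have $v_f=1$, and the Laplace transform is infinite at $\delta=1$.
\end{remark}

\end{document}
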